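\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[KPP fronts with large compressible drift]{Minimal speed of KPP fronts with large periodic drift: compressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading term of the minimal speed $c_A$ of KPP pulsating fronts when a periodic drift, not assumed to be divergence-free, has large amplitude $A$. If the chain recurrent set of the drift is hyperbolic, then in any dimension $c_A/A$ converges to the largest mean velocity of an attractor. When this limit is zero, there are two further laws, under a topological condition that is automatic for equilibria and closed orbits. Either $c_A$ tends to a positive constant determined by unstable orbits, or $Ac_A$ tends to a positive constant determined by an action. This gives an exact equivalent of the speed, in every direction, for an open and dense set of planar drifts. Real-analytic gradient drifts with degenerate critical sets are also treated.
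\end{abstract}

\section{\bf Introduction}

We study the reaction-advection-diffusion equation
\begin{equation}\label{eq}
\partial_tu=\Delta u+Ab(x)\cdot\nabla u+f(x,u),\qquad x\in\R^d,
\end{equation}
where $d\ge1$, $b$ is a $C^\infty$ and $\Z^d$-periodic vector field, and $A>0$ is its amplitude. The reaction term is smooth, periodic in $x$, and of KPP type:
\[
f(x,0)=f(x,1)=0,\qquad 0<f(x,u)\le r(x)u\quad\text{for }0<u<1,\qquad r(x):=\partial_uf(x,0).
\]
Given a unit vector $e$, a pulsating front is a solution $u=U(x\cdot e+ct,x)$ with $U$ periodic in its second argument, $U(-\infty,\cdot)=0$ and $U(+\infty,\cdot)=1$. Fronts exist exactly for $c\ge c_A(e)$, where
\begin{equation}\label{speed}
c_A(e)=\min_{\lambda>0}\frac{k_A(\lambda e,r)}{\lambda};
\end{equation}
see \cite{BH,We}, and \cite{Na1} for general drifts. Here $k_A(p,V)$ is the principal eigenvalue on $\T^d=\R^d/\Z^d$ of
\[
\phi\mapsto e^{-p\cdot x}L_A(e^{p\cdot x}\phi)+V\phi,\qquad L_A:=\Delta+Ab\cdot\nabla .
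\]
Our subject is the behavior of $c_A(e)$ as $A\to\infty$, with no assumption on $\nabla\cdot b$.

The minimal speed governs the spreading of a flame or of an invading population in a moving medium \cite{GF,We}. The velocity field is compressible, for instance, when organisms are confined to the surface of a fluid, or when they add a directed motion of their own to the current. Such populations are described by $\partial_tu+A\nabla\cdot(bu)=\Delta u+u(r-u)$. Its linearization at $0$ is the adjoint of that of \eqref{eq}, so \eqref{speed} is also its minimal speed, in the direction $e$.

For divergence-free drifts with zero mean, the problem has been studied in depth. Following Berestycki, Hamel and Nadirashvili \cite{BHN}, Zlato\v s \cite{Zl} proved (we take $r$ constant) that
\begin{equation}\label{zlatos}
\lim_{A\to\infty}\frac{c_A(e)}A=\sup\Big\{\int_{\T^d}(b\cdot e)w^2:\ w\in H^1(\T^d),\ b\cdot\nabla w=0,\ \|w\|_2=1,\ \|\nabla w\|_2^2\le r\Big\};
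\end{equation}
see also El Smaily and Kirsch \cite{EK}. For planar cellular flows this limit is zero, and the speed has order $A^{1/4}$ \cite{NR}.

Much less is known for compressible drifts. For a class of random drifts on the line, Nolen and Xin \cite{NX} bounded the speed below by a multiple of $A^{-1}$ and above by a multiple of $A^{-\beta}$, for every $\beta<1$. For periodic gradient drifts and constant $r$, Nadin \cite{Na2} proved that
\begin{equation}\label{nadin}
c_A(e)\le2\sqrt r\qquad\text{and}\qquad \lim_{A\to\infty}\frac{c_A(e)}A=0 .
\end{equation}
The effect of reversing a one-dimensional drift is studied in \cite{BHR}. To our knowledge, the order of $c_A(e)$ has remained open for general compressible drifts in dimension $d\ge2$, and even for gradient drifts. The next example shows that there is more than one answer.

\smallskip
{\it Example}. Let $d=2$, $e=(1,0)$, let $r$ be constant, and for $\alpha\ge0$ put
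\[
b(x)=\big(\alpha(2+\cos2\pi x_2)+\sin2\pi x_1,\ \ \sin2\pi x_2\big).
\]

\begin{proposition}\label{example}
For this drift, the following limits hold as $A\to\infty$.
\begin{itemize}
\item[(i)] If $\alpha>1$, then $c_A(e)/A\to\sqrt{\alpha^2-1}$.
\item[(ii)] If $\frac13<\alpha<1$, then $c_A(e)\to\dfrac{r}{2\pi}\sqrt{9\alpha^2-1}$.
\item[(iii)] If $0\le\alpha<\frac13$, then $Ac_A(e)\to\dfrac{\pi r}{\sqrt{1-9\alpha^2}-3\alpha\arccos3\alpha}$.
\end{itemize}
\end{proposition}

In case (i) an attracting closed orbit winds around the torus. In case (ii) almost every trajectory ends at a sink, but a repelling closed orbit still winds around the torus, and it alone fixes the speed. In case (iii) there is no closed orbit, and the front must advance against the drift. The derivation of \eqref{zlatos} uses incompressibility and that of \eqref{nadin} uses the gradient structure, so neither applies when $\alpha>0$.

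We show that these three laws are the only ones for generic planar drifts, and we identify their constants for hyperbolic drifts in every dimension. Two earlier ideas enter the proofs. The first is Kifer's theorem \cite{Ki}, which evaluates principal eigenvalues up to an error $o(A)$ through the topological pressure. This is enough for the linear law, but the other two laws require an error $o(1)$, for $|p|$ as large as a multiple of $A$. The second is the patching of local super-solutions by means of a function that decreases along trajectories. It goes back to Devinatz, Ellis and Friedman \cite{DEF}, and Liu, Lou and Zhou \cite{LLZ} used it to find the large drift limit of the principal Neumann eigenvalue for planar drifts. We develop a version of it at the exponential scale and with multivalued functions.

Section \ref{S2} states the hypothesis and the main theorem. Section \ref{S3} proves the linear law, and Section \ref{S4} contains the construction of super-solutions. The laws of order $1$ and $A^{-1}$ are proved in Sections \ref{S5} and \ref{S6}. Section \ref{S7} deals with degenerate gradient drifts. Proposition \ref{example} and Corollary \ref{planar} are proved in the appendices.

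\section{\bf Preliminaries and main results}\label{S2}

Let $\Phi^t$ be the flow of $\dot x=b(x)$. We identify subsets of $\T^d$ with periodic subsets of $\R^d$.

\begin{definition}\label{def1}
\begin{itemize}
\item[(1)] A {\it $\delta$-chain} is a sequence $x_0,\dots,x_m\in\R^d$, $m\ge1$, with $|x_{j+1}-\Phi^1x_j|<\delta$ for all $j$. It is {\it closed} if $x_m-x_0\in\Z^d$. The {\it chain recurrent set} $\cR$ consists of the points that lie on a closed $\delta$-chain for every $\delta>0$.
\item[(2)] A {\it basic set} is a hyperbolic equilibrium, or a compact, locally maximal, hyperbolic invariant subset of $\T^d$ without equilibria that contains a dense forward orbit. It is an {\it attractor} if it is asymptotically stable.
\item[(3)] A {\it loop} is an $H^1$ path $\zeta:[0,T]\to\R^d$, $T>0$, with $z(\zeta):=\zeta(T)-\zeta(0)\in\Z^d$. The vector $z(\zeta)$ is its {\it class}. A nonconstant periodic orbit in $\T^d$, run once, is called a {\it closed orbit}.
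\end{itemize}
\end{definition}

\begin{hypothesis}\label{H}
The set $\cR$ is a disjoint union of finitely many basic sets $K_1,\dots,K_n$.
\end{hypothesis}

\begin{remark}
This is Axiom A together with the no-cycle condition \cite{FH}. It holds for all Morse--Smale fields, and hence for an open and dense set of drifts when $d\le2$ \cite{Pe}. For $d\ge3$ it allows chaotic basic sets.
\end{remark}

Let $\cA\neq\emptyset$ be the set of indices of the attractors. For an invariant probability measure $\nu$, set
\[
\rho(\nu)=\int b\dd\nu,\qquad \gamma(\nu)=\Lambda(\nu)-h(\nu),
\]
where $h(\nu)$ is the entropy of $\Phi^1$ and $\Lambda(\nu)$ is the integral of the sum of the positive Lyapunov exponents, counted with multiplicity. For continuous $V$, define the pressures
\[
P_i(V)=\max_{\nu(K_i)=1}\Big\{\int V\dd\nu-\gamma(\nu)\Big\},\qquad P(V)=\max_{\nu}\Big\{\int V\dd\nu-\gamma(\nu)\Big\}=\max_iP_i(V).
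\]
We use the following known consequences of Hypothesis \ref{H}.
\begin{itemize}
\item[(D1)] There is $G_0\in C^\infty(\T^d)$, constant on each $K_i$, with $b\cdot\nabla G_0<0$ outside $\cR$ \cite{Co,FP}.
\item[(D2)] The function $\gamma$ is nonnegative, affine and lower semicontinuous. Each attractor $K_i$ carries a unique measure $\mu_i$ with $\gamma(\mu_i)=0$, its SRB measure, and $\gamma$ vanishes only on the convex hull of these measures \cite{BR}.
\item[(D3)] (Local product structure \cite{FH}.) There is $\delta_0>0$ with the following property. If $x,y\in\cR\subset\R^d$ and $|x-y|<\delta_0$, then for some $x'\in\R^d$ and $\tau\in\R$ we have $|\Phi^tx'-\Phi^{t+\tau}x|\to0$ as $t\to-\infty$ and $|\Phi^tx'-\Phi^ty|\to0$ as $t\to+\infty$.
\item[(D4)] There is $\delta_1>0$ such that, for every closed $\delta_1$-chain, $x_m-x_0$ is zero or a positive multiple of the class of a closed orbit. Indeed, for small $\delta_1$ such a chain stays near a single $K_i$. If $K_i$ is not an equilibrium, the Anosov closing lemma \cite{FH} gives a periodic orbit that shadows the chain, and is therefore homotopic to it.
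\item[(D5)] (Kifer \cite{Ki}.) For smooth $V$, the principal eigenvalue of $\ep\Delta+b\cdot\nabla+V$ on $\T^d$ tends to $P(V)$ as $\ep\to0$. Equivalently, $k_A(0,AV)/A\to P(V)$.
\end{itemize}

\begin{definition}\label{def2}
Let $e$ be a unit vector.
\begin{itemize}
\item[(1)] Put $\bar\rho(e)=\max_{i\in\cA}e\cdot\rho(\mu_i)$. If $\bar\rho(e)=0$, put
\[
I(e)=\{i\in\cA:\ e\cdot\rho(\mu_i)=0\},\qquad r_e=\max_{i\in I(e)}\int r\dd\mu_i>0 .
\]
\item[(2)] We say that $e$ is {\it trivial} on an open set $U\subset\T^d$ if $e=\nabla\psi$ for some smooth function $\psi$ on $U$. A direction with $\bar\rho(e)=0$ is {\it admissible} if it is trivial on a neighborhood of $K_i$ for every $i\in I(e)$.
\item[(3)] With the Freidlin--Wentzell action $S(\zeta)=\frac14\int_0^T|\dot\zeta-b(\zeta)|^2\dd t$ of \cite{FW}, put
\[
\sigma(e)=\sup_{\nu:\ e\cdot\rho(\nu)>0}\frac{e\cdot\rho(\nu)}{\gamma(\nu)},\qquad
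\Theta(e)=\inf_{\zeta\text{ loop}:\ e\cdot z(\zeta)>0}\frac{S(\zeta)}{e\cdot z(\zeta)} .
\]
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Assume Hypothesis {\rm\ref{H}}, and let $e$ be a unit vector.
\begin{itemize}
\item[(i)] We have $\displaystyle\lim_{A\to\infty}c_A(e)/A=\bar\rho(e)$.
\end{itemize}
Suppose in addition that $\bar\rho(e)=0$ and that $e$ is admissible.
\begin{itemize}
\item[(ii)] If some closed orbit has a class $z$ with $e\cdot z>0$, then $0<\sigma(e)<\infty$ and
\[
\lim_{A\to\infty}c_A(e)=r_e\,\sigma(e).
\]
\item[(iii)] If there is no such closed orbit, then $0<\Theta(e)<\infty$ and
\[
\lim_{A\to\infty}A\,c_A(e)=\frac{r_e}{\Theta(e)} .
\]
\end{itemize}
\end{theorem}

When all basic sets are equilibria or closed orbits, the classification has no exceptions. For a closed orbit $K_i$, let $z_i$ be its class and $T_i$ its period, and let $\Lambda_i$ be the sum of $\log|m|$ over its Floquet multipliers $m$ with $|m|>1$. For an equilibrium put $z_i=0$ and $T_i=1$.

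\begin{corollary}\label{planar}
Suppose that $\cR$ consists of finitely many hyperbolic equilibria and hyperbolic closed orbits, as is the case for an open and dense set of drifts on $\T^2$. Then $\bar\rho(e)=\max_{i\in\cA}e\cdot z_i/T_i$, and for every $e$, as $A\to\infty$,
\[
c_A(e)\sim
\begin{cases}
\bar\rho(e)\,A&\text{if }\bar\rho(e)\ne0,\\[3pt]
\displaystyle r_e\max_{i:\ e\cdot z_i>0}\frac{e\cdot z_i}{\Lambda_i}&\text{if }\bar\rho(e)=0\text{ and }e\cdot z_i>0\text{ for some }i,\\[10pt]
\dfrac{r_e}{\Theta(e)\,A}&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{remark}
In contrast with \eqref{zlatos}, the limit in Theorem \ref{main}(i) does not depend on the reaction, and it may be negative. The limits in (ii) and (iii) are linear in $r$, whereas the speed without drift is $2\sqrt r$ for constant $r$. These two laws can be read as follows. The population grows at rate $r_e$ on attractors that do not move in the direction $e$. An excursion of length $\ell$ has probability about $e^{-\ell/\sigma(e)}$ if it can follow unstable orbits, and about $e^{-A\Theta(e)\ell}$ if it cannot. Balancing growth against these probabilities gives the stated speeds.
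\end{remark}

\begin{remark}
If $b=\nabla Q$ for a Morse function $Q$, then (iii) applies in every direction, and $r_e$ is the largest value of $r$ at a local maximum of $Q$. Thus the bound $o(A)$ in \eqref{nadin} is replaced by an equivalent of order $A^{-1}$.
\end{remark}

Two situations are left open. A direction can fail to be admissible only if a chaotic attractor winds around the torus with zero mean velocity in that direction, and there we obtain only $c_A(e)=o(A)$. Also, apart from Section \ref{S7}, we do not treat drifts that violate Hypothesis \ref{H}. Cellular flows show that other exponents can then occur.

\section{\bf Case of moving attractors}\label{S3}

This section proves Theorem \ref{main}(i). All potentials $V$ are smooth and periodic. A function $w$ on a periodic subset of $\R^d$ has {\it slope} $p$ if $w-p\cdot x$ is periodic. Write
\[
F_A[w]=e^{-w}L_Ae^w=\Delta w+|\nabla w|^2+Ab\cdot\nabla w .
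\]
For a nonempty open set $U\subset\T^d$, the generalized principal eigenvalue
\[
k_A^U(p,V)=\inf\Big\{\sup_U\big(F_A[w]+V\big):\ w\in C^2(U)\text{ has slope }p\Big\}
\]
is finite and has the following properties.
\begin{itemize}
\item[(K1)] It is nondecreasing in $U$ and in $V$. For $U=\T^d$ it equals $k_A(p,V)$, and $k_A(0,0)=0$.
\item[(K2)] It is jointly convex in $(p,V)$, because $F_A$ is convex.
\item[(K3)] If $e=\nabla\psi$ on $U$, then $k_A^U(\lambda e,V)=k_A^U(0,V)$ for all $\lambda$, because $e\cdot x-\psi$ has slope $e$ and zero gradient.
\end{itemize}

As $s\downarrow0$, a maximizing measure for $P(sV)$, or for $P_i(sV)$ with $i\in\cA$, satisfies $\gamma=O(s)$. By (D2) and compactness,
\begin{equation}\label{deriv}
\lim_{s\downarrow0}\frac{P_i(sV)}s=\int V\dd\mu_i\quad(i\in\cA),\qquad
\lim_{s\downarrow0}\frac{P(sV)}s=\max_{i\in\cA}\int V\dd\mu_i .
\end{equation}
Combining \eqref{deriv} with convexity, as in the next two lemmas, is an argument from \cite{Ki}.

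\begin{lemma}\label{Lpress}
Fix $p\in\R^d$ and $V$, and let $A\to\infty$.
\begin{itemize}
\item[(a)] $k_A(p,AV)/A\to P(p\cdot b+V)$.
\item[(b)] If $\overline U\cap\cR=K_i$, then $\limsup k_A^U(p,AV)/A\le P_i(p\cdot b+V)$.
\item[(c)] $\limsup k_A(p/A,V)\le\max_{i\in\cA}\int(p\cdot b+V)\dd\mu_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g$ be periodic and $0<s<1$. Since $|2p\cdot\nabla g|\le s|\nabla g|^2+|p|^2/s$, there is $C_s$ such that
\[
\frac{F_A[(1-s)g]}{1-s}-C_s\le F_A[p\cdot x+g]-Ap\cdot b\le\frac{F_A[(1+s)g]}{1+s}+C_s .
\]
By (D5), the limit points of $k_A(p,AV)/A$ lie between the two numbers $P((1\pm s)(p\cdot b+V))/(1\pm s)$. Letting $s\to0$ gives (a).

For (b), choose a smooth $\chi$ that vanishes on $U$ and equals $1$ on the other basic sets. Then $k_A^U(p,AV)\le k_A(p,A(V-M\chi))$, and $P(p\cdot b+V-M\chi)=P_i(p\cdot b+V)$ for large $M$.

For (c), convexity and $k_A(0,0)=0$ give $k_A(p/A,V)\le k_A(sp,sAV)/(sA)$ when $sA\ge1$. Apply (a), and then \eqref{deriv}.
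\end{proof}

\begin{lemma}\label{Latt}
Let $i\in\cA$, let $U$ be an open neighborhood of $K_i$, and fix $p$, $V$ and $\eta>0$. For all large $A$,
\[
k_A^U(tp,tAV)\ge tA\Big(\int(p\cdot b+V)\dd\mu_i-\eta\Big)-\eta\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
By (K1) we may assume that $\overline U$ lies in the basin of $K_i$, so that $\overline U\cap\cR=K_i$.

{\bf Step 1.} We show that $k_A^U(0,0)\ge-o(1)$. Normalize $G_0=0$ on $K_i$. Then $G_0>0$ on $\overline U\setminus K_i$, so for small $a>0$ the set $D=\{x\in\overline U:G_0\le a\}$ is a compact subset of $U$. Put $\phi=1-e^{\kappa A(G_0-a)}$, for which
\[
L_A\phi=-\kappa e^{\kappa A(G_0-a)}\big[A\Delta G_0+A^2(\kappa|\nabla G_0|^2+b\cdot\nabla G_0)\big].
\]
On $D\cap\{G_0\ge a/2\}$, the function $b\cdot\nabla G_0$ is bounded above by a negative constant. Hence $L_A\phi\ge0$ there, for a small fixed $\kappa>0$ and large $A$. On the rest of $D$ we have $\phi\ge\frac12$ and $L_A\phi\ge-CA^2e^{-\kappa Aa/2}$.

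For any periodic $w\in C^2(U)$, the function $\phi e^{-w}$ attains its maximum over $D$ at an interior point where $\phi>0$. At that point $F_A[w]\ge L_A\phi/\phi\ge-2CA^2e^{-\kappa Aa/2}$. This proves the claim.

{\bf Step 2.} The function $m(t)=k_A^U(tp,tAV)$ is convex on $\R$. Thus, for $s>0$ and $t\ge0$,
\[
m(t)\ge m(0)+t\,\frac{m(0)-m(-s)}s .
\]
By Step 1 and Lemma \ref{Lpress}(b),
\[
\liminf_{A\to\infty}\frac{m(0)-m(-s)}{sA}\ge-\frac{P_i(-s(p\cdot b+V))}s .
\]
By \eqref{deriv}, the right side tends to $\int(p\cdot b+V)\dd\mu_i$ as $s\downarrow0$. Fixing $s$ small completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(i)]
{\bf Lower bound}: Let $i\in\cA$ and $0<\eta<\min r$. Lemma \ref{Latt}, with $p=e$ and $V=0$, shows that for large $A$ and all $\lambda>0$,
\[
k_A(\lambda e,r)\ge k_A(\lambda e,0)+\min r\ge\lambda A\big(e\cdot\rho(\mu_i)-\eta\big).
\]
Hence $\liminf c_A(e)/A\ge\bar\rho(e)$.

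{\bf Upper bound}: For fixed $s>0$ we have $c_A(e)\le(k_A(se,0)+\max r)/s$. Lemma \ref{Lpress}(a) gives $\limsup c_A(e)/A\le P(se\cdot b)/s$, which tends to $\bar\rho(e)$ as $s\downarrow0$ by \eqref{deriv}.
\end{proof}

\section{\bf Construction of super-solutions}\label{S4}

Put $H(x,p)=|p|^2+b(x)\cdot p$. For smooth $g$ with a slope and fixed $q\in\R^d$,
\begin{equation}\label{wkb}
F_A[Ag+q\cdot x]=A^2H(x,\nabla g)+O(A).
\end{equation}

\begin{definition}
A {\it Lyapunov potential} of slope $p$ is a Lipschitz function $v$ on $\R^d$, of slope $p$, with $H(x,\nabla v)\le0$ a.e. It is {\it strict} at $x$ if, for some $\delta>0$, we have $H(\cdot,\nabla v)\le-\delta$ a.e. near $x$.
\end{definition}

Lyapunov potentials are subsolutions of a Hamilton--Jacobi equation, and the following elementary facts are familiar from weak KAM theory \cite{FS}. Each of them satisfies $|\nabla v|\le|b|$ a.e. Since $H$ is convex and $H(x,0)=0$, a finite or countable combination $\sum a_j(v_j-v_j(0))$, with $a_j>0$ and $\sum a_j\le1$, is again a Lyapunov potential. It is strict wherever one of the $v_j$ is strict. Finally, mollification and the inequality $p\cdot y\le H(x,p)+\frac14|y-b(x)|^2$ give
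\begin{equation}\label{dom}
v(\zeta(T))-v(\zeta(0))\le S(\zeta)\qquad\text{for every }H^1\text{ path }\zeta .
\end{equation}
In particular $v$ is nonincreasing along trajectories.

\begin{lemma}\label{LG}
Under Hypothesis {\rm\ref{H}}, every Lyapunov potential of slope $0$ is constant on each $K_i$. One such potential, denoted by $G$, is strict outside $\cR$.
\end{lemma}

\begin{proof}
The first claim follows from monotonicity along a dense forward orbit of $K_i$.

Let $x\notin\cR$. After a small perturbation of $G_0$ near $x$ that preserves (D1), we may assume that $G_0(x)$ is not in the finite set $G_0(\cR)$. Take $0\le\chi\in C_c^\infty(\R\setminus G_0(\cR))$ with $\chi(G_0(x))>0$, and put $G_x=\kappa\int_{-\infty}^{G_0}\chi$. Then
\[
H(\cdot,\nabla G_x)=\kappa\chi(G_0)\big(\kappa\chi(G_0)|\nabla G_0|^2+b\cdot\nabla G_0\big).
\]
For small $\kappa>0$ the last factor is negative on the compact set $G_0^{-1}(\operatorname{supp}\chi)$. So $G_x$ is a Lyapunov potential, strict on a neighborhood of $x$. Countably many of these neighborhoods cover $\T^d\setminus\cR$, and we let $G$ be a combination of the corresponding $G_x$.
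\end{proof}

The next two lemmas do not use Hypothesis \ref{H}.

\begin{lemma}\label{Lcomp}
Along a sequence $A\to\infty$, let $w_A\in C^2(\R^d)$ have slope $p_A$, with $p_A/A\to p$. Suppose that $|F_A[w_A]|\le CA^2$ and $F_A[w_A]\le o(A^2)$ uniformly. Then the functions $v_A=(w_A-w_A(0))/A$ are uniformly Lipschitz, and each of their locally uniform limits is a Lyapunov potential of slope $p$.
\end{lemma}

\begin{proof}
For each $x$, the positive function $y\mapsto\exp w_A(x+y/A)$ solves a linear elliptic equation with principal part $\Delta$ and uniformly bounded coefficients. The Harnack inequality and interior gradient estimates give $|\nabla w_A|\le CA$. Moreover $A^{-1}\Delta v_A+H(x,\nabla v_A)\le o(1)$. Test this against a nonnegative function and pass to the limit, using the convexity of $H$.
\end{proof}

\begin{lemma}[Patching]\label{Lglue}
Let $K\subset\T^d$ be compact, let $U\supset K$ be open, and let $g$ be a Lyapunov potential of slope $p$ that is strict outside $K$. Fix $q\in\R^d$. Suppose that for all large $A$ there is $w_A\in C^2(U)$, of slope $Ap+q$, such that $F_A[w_A]\le0$ in $U$ and
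\begin{equation}\label{match}
\lim_{\delta\to0}\ \limsup_{A\to\infty}\ \sup_{\operatorname{dist}(x,K)<\delta}\Big|\frac{w_A(x)-q\cdot x}A-g(x)\Big|=0 .
\end{equation}
Then $\limsup_{A\to\infty}k_A(Ap+q,0)\le0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Choose a smooth periodic $\xi$ with $\xi=-1$ near $K$ and $\xi=1$ outside a compact subset of $U$. The support of $\nabla\xi$ does not meet $K$. So we can fix $\ep>0$ such that $g+\ep\xi$ is also a Lyapunov potential that is strict outside $K$. By \eqref{match}, there is an open neighborhood $N\subset U$ of $K$ on which $\xi=-1$ and
\[
|w_A-q\cdot x-Ag|<\ep A/8\qquad\text{for large }A .
\]
By mollification and Jensen's inequality, there are $a>0$ and smooth functions $g_1,g_2$ of slope $p$ with
\[
|g_1-g|<\frac\ep8,\qquad |g_2-g-\ep\xi|<\frac\ep8,\qquad H(x,\nabla g_j)\le-a\ \text{ outside }N .
\]
Put $\phi_j=e^{Ag_j+q\cdot x}$. By \eqref{wkb}, for large $A$ we have $L_A\phi_j\le0$ outside $N$ and $L_A\phi_j\le CA^2\phi_j$ in $N$.

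{\bf Step 2.} In $U$ define $\Psi=\phi_2+e^{w_A-\ep A/2}$. With $E=e^{Ag+q\cdot x}$, we have in $N$
\[
\phi_2\le e^{-7\ep A/8}E,\qquad e^{-5\ep A/8}E\le e^{w_A-\ep A/2}\le e^{-3\ep A/8}E,\qquad\phi_1\ge e^{-\ep A/8}E .
\]
Since $L_Ae^{w_A}\le0$, it follows for large $A$ that
\begin{equation}\label{Psi}
L_A\Psi\le CA^2e^{-\ep A/4}\,\Psi\ \text{ in }U,\qquad \Psi<\phi_1\ \text{ in }N .
\end{equation}
At points of $U$ where $\xi=1$ we have $\Psi>\phi_2>\phi_1$. Hence the function $\overline\phi$, equal to $\min\{\phi_1,\Psi\}$ in $U$ and to $\phi_1$ elsewhere, is positive and continuous, and $\log\overline\phi$ has slope $Ap+q$.

{\bf Step 3.} Let $k=k_A(Ap+q,0)$, and let $\phi>0$ solve $L_A\phi=k\phi$ with $\log\phi$ of slope $Ap+q$. The quotient $\phi/\overline\phi$ is periodic, so we may normalize $\phi\le\overline\phi$ with equality at some $x_0$. If $\overline\phi(x_0)=\phi_1(x_0)$, then $x_0\notin N$ and $\phi_1$ touches $\phi$ from above at $x_0$, which gives $k\le0$. Otherwise $x_0\in U$ and $\Psi$ touches $\phi$ from above at $x_0$, so \eqref{Psi} gives $k\le CA^2e^{-\ep A/4}$.
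\end{proof}

We finish with a lemma that removes the growth rate $r$ from the problem.

\begin{lemma}\label{Ltrans}
Assume Hypothesis {\rm\ref{H}}, $\bar\rho(e)=0$, and that $e$ is admissible. Let $m\in\{0,1\}$ and $0<\tau<\infty$ be such that
\begin{equation}\label{thr}
\limsup_{A\to\infty}k_A(\theta A^me,0)\le0\ \text{ for }0<\theta<\tau,\qquad
\lim_{A\to\infty}k_A(\theta A^me,0)=+\infty\ \text{ for }\theta>\tau .
\end{equation}
Then $A^mc_A(e)\to r_e/\tau$.
\end{lemma}

\begin{proof}
{\bf Lower bound}: Choose $i\in I(e)$ with $\int r\dd\mu_i=r_e$, and a neighborhood $U$ of $K_i$ on which $e$ is trivial. By (K1), (K3) and Lemma \ref{Latt} with $p=0$, $V=r$, $t=1/A$,
\[
k_A(\lambda e,r)\ge k_A^U(0,r)\ge r_e-o(1)\qquad\text{uniformly in }\lambda .
\]
Let $\theta>\tau$. For $\lambda\ge\theta A^m$, convexity and $k_A(0,0)=0$ give
\[
\frac{k_A(\lambda e,r)}\lambda\ge\frac{k_A(\lambda e,0)}\lambda\ge\frac{k_A(\theta A^me,0)}{\theta A^m}.
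\]
Splitting the minimum in \eqref{speed} at $\lambda=\theta A^m$, we obtain
\begin{equation}\label{split}
A^mc_A(e)\ge\theta^{-1}\min\big\{r_e-o(1),\ k_A(\theta A^me,0)\big\}.
\end{equation}
Now let $A\to\infty$, and then $\theta\downarrow\tau$.

{\bf Upper bound}: Fix $0<\theta<\tau$, $0<s<1$ and $M>0$, and put $\lambda_A=s\theta A^m+(1-s)M/A$. By (K2),
\[
k_A(\lambda_Ae,r)\le s\,k_A(\theta A^me,0)+(1-s)\,k_A\Big(\frac{Me}A,\frac r{1-s}\Big).
\]
By \eqref{thr} and Lemma \ref{Lpress}(c),
\[
\limsup_{A\to\infty}k_A(\lambda_Ae,r)\le\max_{i\in\cA}\Big\{(1-s)M\,e\cdot\rho(\mu_i)+\int r\dd\mu_i\Big\}.
\]
For large $M$ the right side equals $r_e$, because $e\cdot\rho(\mu_i)<0$ for $i\in\cA\setminus I(e)$. Thus $\limsup A^mc_A(e)\le r_e/(s\theta)$. Let $s\uparrow1$ and $\theta\uparrow\tau$.
\end{proof}

\section{\bf Case of unstable winding orbits}\label{S5}

In this section $\bar\rho(e)=0$, $e$ is admissible, and some closed orbit satisfies $e\cdot z>0$. We verify \eqref{thr} with $m=0$ and $\tau=1/\sigma(e)$.

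\begin{proof}[\bf Proof of Theorem \ref{main}(ii)]
{\bf Step 1.} We locate the threshold. Put $\pi_i(\lambda)=P_i(\lambda e\cdot b)$, which is convex in $\lambda$.

If $i\in I(e)$, then $e\cdot b=b\cdot\nabla\psi_i$ near $K_i$ for a smooth $\psi_i$. This function has zero mean for every invariant measure on $K_i$, so $\pi_i\equiv0$. If $i\notin I(e)$, then $\pi_i(\lambda)<0$ for all small $\lambda>0$. This follows from $\pi_i(0)<0$ when $i\notin\cA$, and from \eqref{deriv} when $i\in\cA$.

By (D2) and $\bar\rho(e)=0$, we have $\gamma(\nu)>0$ whenever $e\cdot\rho(\nu)>0$. Hence, for $\lambda>0$,
\[
P(\lambda e\cdot b)\le0\quad\Longleftrightarrow\quad\lambda\sigma(e)\le1 .
\]
The left side holds for small $\lambda$, so $\sigma(e)<\infty$. The closed orbit with $e\cdot z>0$ gives $\sigma(e)>0$. Put $\tau=1/\sigma(e)$. For $\lambda>\tau$, Lemma \ref{Lpress}(a) yields $k_A(\lambda e,0)\to+\infty$. Moreover, $\pi_i(\tau)\le0$ and convexity imply
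\begin{equation}\label{neg}
\pi_i(\lambda)<0\qquad\text{for }0<\lambda<\tau,\ i\notin I(e).
\end{equation}

{\bf Step 2.} Fix $0<\lambda<\tau$. We construct local super-solutions. Choose neighborhoods $U_i$ of the $K_i$ with disjoint closures, such that $\psi_i$ is defined and bounded on $U_i$ for $i\in I(e)$. Let $G$ be as in Lemma \ref{LG}.

For $i\in I(e)$, put
\[
w_A=\lambda(e\cdot x-\psi_i)+AG(K_i)\qquad\text{in }U_i .
\]
This function has slope $\lambda e$ and zero gradient, so $F_A[w_A]=0$.

For the other basic sets, take a smooth $\chi$ that equals $1$ on $U_i$ for $i\in I(e)$ and $0$ on $U_i$ for $i\notin I(e)$. By \eqref{neg}, $P(\lambda e\cdot b-\chi)<0$. So Lemma \ref{Lpress}(a) shows that $\tilde k_A:=k_A(\lambda e,-A\chi)$ is $O(A)$ and is negative for large $A$. The corresponding eigenfunction gives a function $W_A$ of slope $\lambda e$ with
\[
F_A[W_A]=\tilde k_A+A\chi\qquad\text{in }\R^d .
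\]
By Lemma \ref{Lcomp}, the periodic functions $u_A=(W_A-\lambda e\cdot x)/A$ are uniformly Lipschitz. Up to additive constants, their limit points are Lyapunov potentials of slope $0$, which are constant on each $K_i$ by Lemma \ref{LG}. Therefore the oscillation of $u_A$ over each $K_i$ tends to $0$. For $i\notin I(e)$, pick $x_i\in K_i$ and put
\[
w_A=W_A+A\big(G(K_i)-u_A(x_i)\big)\qquad\text{in }U_i .
\]
Then $F_A[w_A]=\tilde k_A<0$ in $U_i$.

{\bf Step 3.} On each $U_i$, the functions $(w_A-\lambda e\cdot x)/A$ converge to $G(K_i)$ uniformly on $K_i$, and they are uniformly Lipschitz. Hence \eqref{match} holds with $K=\cR$, $U=\bigcup U_i$, $g=G$, $p=0$ and $q=\lambda e$. Lemma \ref{Lglue} gives $\limsup k_A(\lambda e,0)\le0$. Together with Step 1 this is \eqref{thr}, and Lemma \ref{Ltrans} completes the proof.
\end{proof}

\section{\bf Case of motion against the drift}\label{S6}

We now verify \eqref{thr} with $m=1$ and $\tau=\Theta(e)$. Note that $0\le\Theta(e)<\infty$ for every drift. The first two lemmas do not use Hypothesis \ref{H}. The first is based on a standard duality of weak KAM theory, whose proof we include.

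\begin{lemma}\label{Ldual}
Let $\theta\ge0$. A Lyapunov potential of slope $\theta e$ exists if and only if $\theta\le\Theta(e)$. If $\theta>\Theta(e)$, then $k_A(A\theta e,0)\to+\infty$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{dom} applied to loops. Conversely, let $\theta\le\Theta(e)$, so that $S(\zeta)\ge\theta e\cdot z(\zeta)$ for every loop. Define
\[
v(x)=\inf\{S(\zeta)+\theta e\cdot\zeta(0):\ \zeta\text{ is a path from a point of }\Z^d\text{ to }x\}.
\]
Prolonging $\zeta$ by a segment to a nearest lattice point produces a loop, and this shows $v(x)\ge\theta e\cdot x-C$. The function $v$ has slope $\theta e$ and satisfies \eqref{dom}. Using segments run at unit speed, we see that it is Lipschitz. At a point $x$ where $v$ is differentiable, apply \eqref{dom} to a short segment issuing from $x$ with velocity $b(x)+2\nabla v(x)$. This gives $H(x,\nabla v(x))\le0$.

Finally, $k_A(A\theta e,0)\ge A^2\min_xH(x,\theta e)$, as one sees at a minimum point of the periodic eigenfunction. If $k_A(A\theta e,0)$ stays bounded above along a sequence, then Lemma \ref{Lcomp} produces a Lyapunov potential of slope $\theta e$. Hence $\theta\le\Theta(e)$.
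\end{proof}

\begin{lemma}\label{Lflat}
Let $Z\subset\T^d$ be compact, and let $g$ be a Lyapunov potential of slope $p$ that is strict outside $Z$. If the restriction of $g$ to $Z\subset\R^d$ is locally constant, then $\limsup k_A(Ap,0)\le0$.
\end{lemma}

\begin{proof}
By compactness and periodicity, there is $\delta>0$ such that $g(y)=g(y')$ whenever $y,y'\in Z$ and $|y-y'|<2\delta$. Let $U$ be the $\delta$-neighborhood of $Z$. For $x\in U$ put $\bar g(x)=g(y)$, where $y$ is any point of $Z$ with $|x-y|<\delta$. Then $\bar g$ is well defined, locally constant and of slope $p$, and $|\bar g-g|\le C\operatorname{dist}(\cdot,Z)$. Apply Lemma \ref{Lglue} with $K=Z$, $q=0$ and $w_A=A\bar g$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(iii)]
Here every closed orbit satisfies $e\cdot z\le0$.

{\bf Step 1.} We prove that $\Theta(e)>0$. By (D4), every closed $\delta_1$-chain has $e\cdot(x_m-x_0)\le0$. We claim that there is $M>0$ such that
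\begin{equation}\label{chain}
e\cdot(x_m-x_0)\le M\qquad\text{for every }\tfrac{\delta_1}2\text{-chain}.
\end{equation}
Partition $\T^d$ into $n_0$ cells of diameter less than $\delta_1/2$. Let $j$ be the last index for which $x_j$ lies in the cell of $x_0$. If $j>0$, replacing $x_j$ by a nearby integer translate of $x_0$ turns $x_0,\dots,x_j$ into a closed $\delta_1$-chain. So $e\cdot(x_j-x_0)\le\delta_1/2$. If $j<m$, the next step has length at most $\|b\|_\infty+\delta_1/2$, and we repeat the argument from $x_{j+1}$. Each round uses a new cell, so \eqref{chain} holds with $M=n_0(\|b\|_\infty+\delta_1)$.

Let $\zeta$ be a path on $[0,m]$, with action $S_j$ on $[j,j+1]$. Gronwall's inequality gives
\[
|\zeta(j+1)-\Phi^1\zeta(j)|\le CS_j^{1/2}.
\]
Call the step $j$ bad if the left side is at least $\delta_1/2$. A bad step has $S_j\ge s_0$ for a fixed $s_0>0$, and its length is at most $\|b\|_\infty+2S_j^{1/2}\le CS_j$. The other steps form at most $1+S(\zeta)/s_0$ chains to which \eqref{chain} applies. Therefore
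\[
e\cdot(\zeta(m)-\zeta(0))\le M+CS(\zeta).
\]
Apply this to a loop repeated $l$ times and cut at the last integer time. Dividing by $l$ and letting $l\to\infty$, we get $e\cdot z(\zeta)\le CS(\zeta)$ for every loop. Thus $\Theta:=\Theta(e)>0$.

{\bf Step 2.} By Lemma \ref{Ldual} there is a Lyapunov potential $v$ of slope $\Theta e$. Let $Z$ be the set of points of $\cR$ along whose full trajectory in $\R^d$ the function $v$ is constant. It is a compact subset of $\T^d$. We show that $v$ is locally constant on $Z$.

Let $x,y\in Z$ with $|x-y|<\delta_0$, and take $x'$ from (D3). Since $v$ is Lipschitz and nonincreasing along trajectories,
\[
v(x)=\lim_{t\to-\infty}v(\Phi^tx')\ge\lim_{t\to+\infty}v(\Phi^tx')=v(y).
\]
Exchanging $x$ and $y$ gives $v(x)=v(y)$.

{\bf Step 3.} We obtain strictness on $\cR\setminus Z$ by averaging along the flow. For $T>0$ put
\[
v_T=\int_{-T}^Tv\circ\Phi^t\dd t,\qquad D_T=v\circ\Phi^{-T}-v\circ\Phi^T\ge0 .
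\]
The function $v_T$ is Lipschitz, has slope $2T\Theta e$, and equals $2Tv$ on $Z$. Almost everywhere we have $b\cdot\nabla v_T=-D_T$, and
\[
|\nabla v_T|^2\le C_T\int_{-T}^T|\nabla v|^2\circ\Phi^t\dd t\le-C_T\int_{-T}^T(b\cdot\nabla v)\circ\Phi^t\dd t=C_TD_T .
\]
For $\kappa=\min\{1/(2C_T),1/(2T)\}$ it follows that $H(x,\kappa\nabla v_T)\le-\kappa D_T/2$. Thus $\kappa v_T$ is a Lyapunov potential, strict wherever the continuous function $D_T$ is positive.

At each point of $\cR\setminus Z$ we have $D_T>0$ for some integer $T$. Combining the potentials $\kappa v_T$, $T=1,2,\dots$, we obtain a Lyapunov potential $v'$ that is strict on $\cR\setminus Z$. It has slope $t'\Theta e$ for some $t'\in(0,1]$, and $v'-t'v$ is constant on $Z$.

{\bf Step 4.} Let $0<\theta<\Theta$. For small $\beta>0$, the number $a=\theta/\Theta-\beta t'$ satisfies $a>0$ and $a+2\beta\le1$. With $G$ from Lemma \ref{LG},
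\[
g=av+\beta v'+\beta G
\]
is a Lyapunov potential of slope $\theta e$ that is strict outside $Z$. On $Z$ it equals $(\theta/\Theta)v+\beta G$ up to a constant, so it is locally constant there by Step 2 and Lemma \ref{LG}. Lemma \ref{Lflat} gives $\limsup k_A(A\theta e,0)\le0$. Together with Lemma \ref{Ldual}, this is \eqref{thr} with $m=1$ and $\tau=\Theta$. Lemma \ref{Ltrans} completes the proof.
\end{proof}

\section{\bf Discussion of degenerate gradient drifts}\label{S7}

Lemmas \ref{Ldual} and \ref{Lflat} also apply to some drifts that have curves or surfaces of equilibria. We illustrate this in the setting of \eqref{nadin}.

\begin{theorem}\label{analytic}
Let $b=\nabla Q$, where $Q$ is any real-analytic function on $\T^d$, and let $r$ be constant. Then for every unit vector $e$,
\[
\lim_{A\to\infty}A\,c_A(e)=2r\sup_{\zeta\ {\rm loop}:\ e\cdot z(\zeta)>0}\frac{e\cdot z(\zeta)}{\int_\zeta|\nabla Q|\dd s}\ \in(0,+\infty].
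\]
\end{theorem}

\begin{proof}
For a loop, $S(\zeta)=\frac14\int(|\dot\zeta|^2+|\nabla Q(\zeta)|^2)\dd t$. Its infimum over parametrizations is $\frac12\int_\zeta|\nabla Q|\dd s$. So the asserted limit is $r/\Theta(e)$.

{\bf Lower bound}: The operator $L_A$ is symmetric for the weight $e^{AQ}$, which gives $k_A(p,0)=k_A(-p,0)$. By convexity $k_A(p,0)\ge0$, and hence $k_A(\lambda e,r)\ge r$ for all $\lambda$. Therefore \eqref{split} holds with $m=1$, with $r$ in place of $r_e$, and for every $\theta>\Theta(e)$. Lemma \ref{Ldual} yields $\liminf Ac_A(e)\ge r/\Theta(e)$.

{\bf Upper bound}: We may assume $\Theta(e)>0$. Let $v$ be a Lyapunov potential of slope $\Theta(e)e$, and let $Z=\{\nabla Q=0\}$. Since $Z$ is a compact real-analytic set, any two of its points that are close enough are joined by a short rectifiable arc in $Z$ \cite{BM}. As $|\nabla v|\le|\nabla Q|$ a.e., mollification shows that $v$ is constant along such arcs, and so is $Q$.

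Now $H(x,-\frac12\nabla Q)=-\frac14|\nabla Q|^2$. So for $0<t<1$ the function $g=tv-\frac{1-t}2Q$ is a Lyapunov potential of slope $\theta e$, where $\theta=t\Theta(e)$. It is strict outside $Z$ and locally constant on $Z$. By Lemma \ref{Lflat},
\[
\limsup_{A\to\infty}Ac_A(e)\le\limsup_{A\to\infty}\frac{k_A(A\theta e,0)+r}\theta\le\frac r\theta .
\]
Let $t\uparrow1$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{example}}

The equation $\dot x_2=\sin2\pi x_2$ is decoupled. Hence $\cR$ lies in the circles $\Gamma_0=\{x_2=0\}$ and $\Gamma_1=\{x_2=\frac12\}$, whose transverse exponents are $2\pi$ and $-2\pi$. The flow restricted to $\cR$ is chain recurrent \cite{Co}, so $\cR$ is the union of the chain recurrent sets of the flows on these circles. These flows are $\dot x_1=a+\sin2\pi x_1$, with $a=3\alpha$ on $\Gamma_0$ and $a=\alpha$ on $\Gamma_1$. For $a>1$ the circle is a closed orbit of class $(1,0)$ and period $(a^2-1)^{-1/2}$. For $0\le a<1$ its chain recurrent set consists of two hyperbolic equilibria. Thus Corollary \ref{planar} applies whenever $\alpha\notin\{\frac13,1\}$.

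If $\alpha>1$, the only attractor is $\Gamma_1$, which gives (i). If $\alpha<1$, the only attractor is a sink, so $\bar\rho(e)=0$ and $r_e=r$. For $\frac13<\alpha<1$ the only closed orbit is $\Gamma_0$. The logarithm of its unstable multiplier is $2\pi(9\alpha^2-1)^{-1/2}$, which gives (ii).

For $\alpha<\frac13$ there is no closed orbit, and it remains to compute $\Theta(e)$. Let
\[
\omega(s)=\max\{-3\alpha-\sin2\pi s,\,0\},\qquad\theta_0=\int_0^1\omega=\frac1\pi\Big(\sqrt{1-9\alpha^2}-3\alpha\arccos3\alpha\Big).
\]
Since $b_1\le3\alpha+\sin2\pi x_1$, the function $\int_0^{x_1}\omega$ is a Lyapunov potential of slope $\theta_0e$. Conversely, every Lyapunov potential $v$ satisfies $|\nabla v+b/2|\le|b|/2$, and hence $\partial_1v\le(|b|-b_1)/2$ a.e. If $v$ has slope $\theta e$, we integrate this over $x_1\in(0,1)$ and let $x_2\to0$ to obtain $\theta\le\theta_0$. By Lemma \ref{Ldual}, $\Theta(e)=\theta_0$, and (iii) follows. \qed

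\section{Proof of Corollary \ref{planar}}

Each $K_i$ carries a single invariant probability measure $\nu_i$, and every invariant probability measure is a convex combination of these. We have $\rho(\nu_i)=z_i/T_i$, and $\gamma(\nu_i)=\Lambda_i/T_i$ for a closed orbit. This gives the formula for $\bar\rho(e)$. Since $\rho$ and $\gamma$ are affine and $\gamma\ge0$, it also gives $\sigma(e)=\max_{e\cdot z_i>0}e\cdot z_i/\Lambda_i$ in the second case of the corollary.

If $e\cdot z_i=0$, the closed form $e\cdot\mathrm dx$ has zero periods on a small tubular neighborhood of $K_i$, so it is exact there. Hence every direction with $\bar\rho(e)=0$ is admissible, and Theorem \ref{main} applies. The density and openness on $\T^2$ are Peixoto's theorem \cite{Pe}. \qed

\end{document}
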